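\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Vol}{Vol}

\title{Calabi--Yau manifolds of triply exponential degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct simply connected Calabi--Yau $n$-folds on which every ample divisor has degree triply exponential in $n$, even after deformation. Hence no doubly exponential bound is possible in the boundedness problem for Calabi--Yau manifolds. We prove matching upper bounds for smooth toric weak Fano varieties and for their Calabi--Yau hypersurfaces: in both classes, the least degree of a polarization is $2^{2^{2^{n+O(1)}}}$ in the worst case. We also find smooth minimal threefolds of general type whose projective embeddings all have degree exponential in the canonical volume.
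\end{abstract}

\section{Introduction}

All varieties are complex. A \emph{Calabi--Yau manifold} will mean a smooth, projective, simply connected variety $X$ of dimension $n\ge 3$ with $K_X\sim 0$ and $H^i(X,\OO_X)=0$ for $0<i<n$. The \emph{minimal degree} of a smooth projective $n$-fold $X$ is
\[
\delta(X)=\min\{L^n \mid L \text{ is an ample divisor on } X\}.
\]
Let $c(n)$ be the supremum of $\delta(X)$ over Calabi--Yau $n$-folds. By the theorem of Koll\'ar and Matsusaka \cite{KMat}, these manifolds form a bounded family exactly when $c(n)$ is finite. Whether they do is an old problem going back to Yau; see \cite{Wilson} for threefolds. We study its effective side: how large must $c(n)$ be?

Write $s_0,s_1,s_2,\ldots=2,3,7,43,1807,\ldots$ for Sylvester's sequence, whose growth is doubly exponential. In our first result it appears in the exponent.

\begin{theorem}\label{thm:cy}
For every $n\ge 6$ there is a Calabi--Yau $n$-fold $X^{(n)}$ such that every projective manifold $X'$ deformation equivalent to $X^{(n)}$ satisfies
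\[
\delta(X')\ \ge\ \frac{2^{\,s_{n-3}}}{(2n+2)^{n-1}}.
\]
\end{theorem}

\begin{center}
\begin{tabular}{c|l}
$n$ & lower bound for $\delta(X')$\\ \hline
6 & \rule{0pt}{2.6ex}$2^{23}$\\
7 & $2^{1783}$\\
8 & $2^{3263413}$\\
9 & $2^{10650056950772}$
\end{tabular}
\end{center}

Deformation equivalence is understood through families of compact K\"ahler manifolds.

The extreme Calabi--Yau varieties in the literature live on a doubly exponential scale. Esser, Totaro, and Wang \cite{ETW} found singular ones with doubly exponential index and orbifold Betti numbers, which they conjectured to be maximal, and Singh \cite{Singh} attained the same values with smooth varieties. Effective very ampleness \cite{AS} and Milnor's bound on Betti numbers \cite{Milnor} turn large Betti numbers into large degree. This gives a doubly exponential lower bound for the minimal degree, which is the best earlier bound that we know. In dimension three, Demirtas, Long, McAllister, and Stillman \cite{DLMS} observed numerically that the K\"ahler cones of toric hypersurfaces become narrow as $h^{1,1}$ grows, with minimal volumes growing like a power of $h^{1,1}$.

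We next show that the growth in Theorem~\ref{thm:cy} is the true order in the toric setting. A smooth projective variety $Y$ is \emph{weak Fano} if $-K_Y$ is nef and big. Let $w(n)$ be the largest minimal degree of a smooth toric weak Fano $n$-fold. Let $c_{\rm tor}(n)$ be the largest minimal degree of a Calabi--Yau $n$-fold which is an anticanonical hypersurface in a smooth toric weak Fano variety, as in Batyrev's construction \cite{Batyrev}.

\begin{theorem}\label{thm:toric}
For $n\ge 5$ we have
\[
2^{\,s_{n-2}-1}\ \le\ w(n)\ \le\ 2^{\,s_n^2},
\]
and therefore $n-3\le \log_2\log_2\log_2 w(n)\le n+1$. Moreover,
\[
\log_2\log_2\log_2 c_{\rm tor}(n)=n+O(1).
\]
\end{theorem}

A Fano manifold $Y$ satisfies $\delta(Y)\le(-K_Y)^n$, and Koll\'ar, Miyaoka, and Mori \cite{KMM} gave a doubly exponential bound for the right side. So weakening ``ample'' to ``nef and big'' costs a whole exponential.

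The same happens in a fixed dimension. Martinelli, Schreieder, and Tasin \cite{MST} proved that minimal models of general type with given dimension and bounded volume form a bounded family. A smooth threefold with $K$ ample is embedded by a fixed multiple of $K$, with degree linear in $K^3$. For $K$ nef and big, no polynomial bound holds.

\begin{theorem}\label{thm:threefolds}
For every even $J\ge4$ there is a smooth projective threefold $Z$ with $K_Z$ nef and big and $K_Z^3<50000\,J$, such that every embedding of $Z$ in a projective space has degree at least $2^{J/2}$.
\end{theorem}

Here is the plan of the proofs. An ample divisor on a toric variety assigns positive integers to the edges of any plane triangulation lying in its fan, and these integers are in equilibrium at each interior vertex. We triangulate a strip so that equilibrium forces them to double at every step of a zigzag path. We then place a strip of doubly exponential length inside a two-dimensional face of a reflexive polytope. Its triangulation has to extend to a regular unimodular triangulation of the polytope. Such extensions need not exist in general, so we choose a polytope for which they always do. This gives a weak Fano variety $Y_0$, and $X^{(n)}$ is a double cover of $Y_0\times\PP^1$.

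One difficulty remains. On a variety which is not toric, an ample divisor can have huge degree on a curve and still have small volume. We rule this out on the deformations of $X^{(n)}$ by applying the cone theorem twice, to a divisor and to a quotient.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:notation} fixes notation for Sylvester's sequence and for polytopes.
\item Section~\ref{sec:background} collects the facts we need on toric varieties and deformations.
\item Section~\ref{sec:zigzags} builds the triangulations.
\item Section~\ref{sec:toric} proves the bounds on $w(n)$.
\item Section~\ref{sec:covers} passes to double covers and completes the proofs of the three theorems.
\end{itemize}

\section{Notation and background}\label{sec:notation}

\subsection{Sylvester's sequence}

The sequence is given by $s_0=2$ and $s_{m+1}-1=s_m(s_m-1)$. Induction shows that for $m\ge1$,
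\begin{equation}\label{eq:sylvester}
s_m-1=s_0\cdots s_{m-1},\qquad \sum_{i=0}^{m-1}\frac{s_m-1}{s_i}=s_m-2,\qquad 2^{2^{m-1}}\le s_m-1<2^{2^m}.
\end{equation}

\subsection{Lattice polytopes}

We write $\Vol$ for normalized volume, so a lattice simplex is \emph{unimodular} when $\Vol=1$. A triangulation is unimodular when all its simplices are. A triangulation of a lattice polygon is unimodular exactly when every lattice point is a vertex.

A real function $\omega$ on the lattice points of a lattice polytope $P$ induces a \emph{regular subdivision} of $P$. Its cells are the sets of lattice points on which $\omega-\lambda$ is minimal, as $\lambda$ ranges over affine functions. We use the following standard operations \cite[Sections 2.3 and 4.3]{DLRS}.
\begin{itemize}
\item \emph{Refining.} For small $\varepsilon>0$, the subdivision induced by $\omega+\varepsilon\omega'$ is obtained by subdividing each cell of $\omega$ according to $\omega'$.
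\item \emph{Placing.} Given a regular triangulation of $P$ and a point $p\notin P$, join $p$ to all the simplices visible from it. This gives a regular triangulation of $\conv(P,p)$.
\item \emph{Stellar subdivision} of a regular triangulation at a point gives a regular triangulation.
\end{itemize}

A lattice polytope is \emph{reflexive} if it is cut out by inequalities $\langle u,\cdot\rangle\ge-1$ with $u$ integral. Its polar is then reflexive too. We need two results about such polytopes.

\begin{theorem}[Balletti--Kasprzyk--Nill {\cite[Corollary 1.2]{BKN}}]\label{thm:bkn}
A reflexive polytope of dimension $n\ge4$ has normalized volume at most $2(s_{n-1}-1)^2$, which is less than $2s_n$.
\end{theorem}

\begin{theorem}[Singh {\cite[Section 4.2]{Singh}}]\label{thm:singh}
Let $o=(-1,\dots,-1)\in\R^m$, and let $e_0,\dots,e_{m-1}$ be the standard basis. The simplex
\[
S_m=\conv(o,\ o+s_0e_0,\ \dots,\ o+s_{m-1}e_{m-1})
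\]
has a regular unimodular triangulation.
\end{theorem}

Theorem~\ref{thm:singh} also follows from \cite[Theorem A]{CCJP} by restriction to a facet.

\section{Background on toric varieties and deformations}\label{sec:background}

Our reference for toric geometry is \cite{CLS}. Let $Y$ be a smooth projective toric $n$-fold. We identify a ray of its fan with its primitive generator $\rho$, and write $D_\rho$ for the corresponding divisor. Each linear form $\mu$ gives a relation
\begin{equation}\label{eq:linear}
\sum_\rho\mu(\rho)D_\rho=0\quad\text{in } H^2(Y,\R).
\end{equation}
The variety $Y$ is simply connected, $H^q(Y,\Omega^p_Y)=0$ for $p\neq q$, and there is an exact sequence
\begin{equation}\label{eq:residue}
0\to\Omega^1_Y\to\OO_Y^{\oplus n}\to\bigoplus_\rho\OO_{D_\rho}\to0.
\end{equation}

A nef divisor $D=\sum a_\rho D_\rho$ is base point free. Its polytope
\[
\Delta_D=\{u\mid\langle u,\rho\rangle+a_\rho\ge0\text{ for all }\rho\}
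\]
is a lattice polytope with $h^0(D)$ lattice points, and $\dim\Delta_D$ is the dimension of the image of the morphism given by $|D|$. If $D$ is big, then $D^n=\Vol(\Delta_D)$. The restriction of $D$ to a nonempty intersection of divisors $D_\rho$ has as its polytope the face of $\Delta_D$ on which the corresponding inequalities are equalities.

\begin{proposition}[{\cite[Theorems 9.2.3 and 9.2.7]{CLS}}]\label{prop:vanishing}
If $D$ is nef, then $H^i(Y,D)=0$ for $i>0$, and $H^i(Y,-D)=0$ for $i\ne\dim\Delta_D$.
\end{proposition}

Suppose that $P$ is a reflexive polytope with a regular unimodular triangulation. The cones over the simplices in $\partial P$ define a toric variety $Y$. It is a projective crepant resolution of the Gorenstein Fano variety defined by the cones over the faces of $P$. So $Y$ is smooth and weak Fano, and $\Delta_{-K_Y}$ is the polar of $P$. Conversely, the rays of a smooth toric weak Fano variety span a reflexive polytope, which the maximal cones cut into unimodular simplices.

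We use the cone theorem \cite[Theorems 1.24 and 3.7]{KM} in the following form.

\begin{proposition}\label{prop:cone}
Let $A$ be an ample Cartier divisor on a projective variety $W$ of dimension $d$. If $W$ is smooth, then $K_W+(d+1)A$ is nef. If $W$ is klt, then $K_W+2dA$ is nef.
\end{proposition}

Now let $X$ be a Calabi--Yau manifold. Its Kuranishi family $(X_t)_{t\in U}$ is universal, since $H^0(T_X)=H^0(\Omega_X^{n-1})=0$. The base $U$ is smooth by the Bogomolov--Tian--Todorov theorem \cite{Tian,Todorov}. We take $U$ to be a small ball and identify the cohomology rings of all the fibers.

\begin{lemma}\label{lem:nearby}
If $X'$ is a projective manifold deformation equivalent to $X$, then $\delta(X')\ge\delta(X_t)$ for very general $t\in U$.
\end{lemma}

\begin{proof}
Every compact K\"ahler manifold $X''$ deformation equivalent to $X$ is again Calabi--Yau. In particular $H^2(X'',\C)=H^{1,1}(X'')$. By Demailly and P\u aun \cite[Theorem 0.9]{DP}, the fibers of the Kuranishi family of $X''$ outside a countable union of proper analytic subsets all have the same K\"ahler cone $\mathcal K(X'')\subseteq H^2(X'',\R)$. It contains the K\"ahler cone of $X''$, because a K\"ahler class stays K\"ahler on nearby fibers. A Kuranishi family is also the Kuranishi family of its nearby fibers, so $\mathcal K$ is locally constant in any family.

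Parallel transport therefore takes an ample class on $X'$ to an integral class in $\mathcal K(X)$ with the same top self-intersection. This class is ample on a very general $X_t$.
\end{proof}

\section{Zigzags}\label{sec:zigzags}

\subsection{Doubling along a strip}

For $i\ge0$, define points $v_j$, vectors $u_j$, and linear forms $\eta_j$ in the $(x,y)$-plane by
\begin{align*}
v_{2i}&=(3i,0), & u_{2i}&=(0,1), & \eta_{2i}&=x,\\
v_{2i+1}&=(3i+1,1), & u_{2i+1}&=(1,-1), & \eta_{2i+1}&=x+y.
\end{align*}
The steps $v_{j+1}-v_j$ are alternately $(1,1)$ and $(2,-1)$. Hence
\begin{equation}\label{eq:eta}
\eta_j(u_j)=0,\qquad \eta_j(v_{j+1}-v_j)=1,\qquad \eta_j(v_{j-1}-v_j)=-2,
\end{equation}
the last for $j\ge1$. Fix an even integer $J\ge2$ and put
\[
Q_J=\left[-1,\tfrac{3J}{2}+1\right]\times[-1,2],\qquad
T_j^\pm=\conv(v_j,\ v_j\pm u_j,\ v_{j+1})\quad(0\le j\le J).
\]
The triangles $T_j^\pm$ lie in $Q_J$ and are unimodular by \eqref{eq:eta}. The points $v_0,\dots,v_J$ lie in the interior of $Q_J$. See Figure~\ref{fig:zigzag}.

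\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\draw (-1,-1) rectangle (7,2);
\foreach \a in {0,3,6}
  \filldraw[fill=blue!18] (\a,-1)--(\a,1)--(\a+1,1)--cycle;
\foreach \a in {0,3}
  \filldraw[fill=red!18] (\a+2,0)--(\a,2)--(\a+3,0)--cycle;
\draw[line width=1.6pt] (0,0)--(1,1)--(3,0)--(4,1)--(6,0)--(7,1);
\foreach \a in {-1,...,7} \foreach \b in {-1,...,2} \fill (\a,\b) circle (1.3pt);
\node[left] at (0,0) {$v_0$};
\node at (1.1,0.6) {$v_1$};
\node[below left] at (3,0) {$v_2$};
\node at (4.1,0.6) {$v_3$};
\node[below left] at (6,0) {$v_4$};
\node[right] at (7,1) {$v_5$};
\end{tikzpicture}
\caption{The rectangle $Q_4$ and the triangles $T_j^\pm$.}
\label{fig:zigzag}
\end{figure}

\begin{definition}
Let $F\supseteq Q_J$ be a lattice polygon. A \emph{zigzag triangulation} of $F$ is a regular unimodular triangulation which contains all the $T_j^\pm$ and in which $Q_J$ is a union of triangles.
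\end{definition}

\begin{lemma}\label{lem:exists}
Every lattice polygon $F\supseteq Q_J$ has a zigzag triangulation.
\end{lemma}

\begin{proof}
Place the points
\[
v_0,\ v_0+u_0,\ v_0-u_0,\quad v_1,\ v_1+u_1,\ v_1-u_1,\quad\dots,\quad v_J,\ v_J+u_J,\ v_J-u_J,\quad v_{J+1}
\]
in this order. The points listed before $v_{2i}$ have $x\le3i-1$, and those before $v_{2i+1}$ have $x+y\le3i+1$. So all points before $v_j$ satisfy $\eta_j<\eta_j(v_j)$. It follows that each point lies outside the convex hull of its predecessors. It also follows that once $v_j-u_j$ is placed, the face of the hull on which $\eta_j$ is maximal consists of the two edges $[v_j,v_j\pm u_j]$. Both are visible from $v_{j+1}$ by \eqref{eq:eta}, so the next step creates $T_j^\pm$.

Next place the corners of $Q_J$, and then the vertices of $F$ outside $Q_J$. Finally, make a stellar subdivision at each unused lattice point. The result is regular and uses every lattice point. The stellar subdivisions leave the $T_j^\pm$ intact, since these contain no lattice points besides their vertices.
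\end{proof}

A \emph{stress} on a zigzag triangulation will mean a positive number $b(v,v')=b(v',v)$ for each edge $[v,v']$ with an endpoint among $v_0,\dots,v_J$, such that
\begin{equation}\label{eq:balance}
\sum_{v'\sim v}b(v,v')\,(v'-v)=0\qquad\text{for }v=v_0,\dots,v_J.
\end{equation}
The sum is over the neighbors of $v$. The link between stresses and convex liftings is due to Maxwell. It is a basic tool for bounding the integer coordinates of $3$-polytopes \cite{RRS}; see also \cite{PW} for upper bounds on liftings of grid triangulations. We need a bound in the other direction.

\begin{lemma}\label{lem:double}
Every stress on a zigzag triangulation satisfies $b(v_J,v_{J+1})\ge2^J\,b(v_0,v_1)$.
\end{lemma}

\begin{proof}
Let $1\le j\le J$. Near $v_j$, the triangles $T_j^\pm$ fill the half-plane $\eta_j\ge\eta_j(v_j)$. So $v_{j+1}$ is the only neighbor $v'$ of $v_j$ with $\eta_j(v'-v_j)>0$. Applying $\eta_j$ to \eqref{eq:balance} and using \eqref{eq:eta}, we obtain $b(v_j,v_{j+1})\ge2\,b(v_{j-1},v_j)$.
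\end{proof}

\subsection{Extending to a reflexive polytope}

Fix $m\ge3$ and put $N=s_m-1$, an even number which is at least $42$. Consider the integral affine function
\[
\ell(z)=1-\sum_{i=0}^{m-1}\frac{N}{s_i}\,z_i
\]
on $\R^m$. By \eqref{eq:sylvester}, it equals $N$ at the vertex $o$ of $S_m$ and vanishes at the other vertices. Define
\[
P_m=\{(z,x,y)\in S_m\times\R^2\mid |x|\le\ell(z),\ |y|\le\ell(z)\},\qquad F=\{o\}\times[-N,N]^2.
\]
Then $F$ is a face of $P_m$, and $P_m$ is the convex hull of $F$ and the lattice points $(o+s_ie_i,0,0)$. It is cut out by
\[
z_i+1\ge0,\qquad \ell(z)\pm x\ge0,\qquad \ell(z)\pm y\ge0.
\]
Each left side is integral and equals $1$ at the origin. Hence $P_m$ is a reflexive polytope of dimension $m+2$.

\begin{proposition}\label{prop:extend}
Every regular unimodular triangulation $\T$ of $F$ is the restriction of a regular unimodular triangulation of $P_m$.
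\end{proposition}

\begin{proof}
We pull back a triangulation along the projection to $S_m$, a method developed in \cite[Section 2]{HPPS}, and then refine twice.

\emph{Step 1.} By Theorem~\ref{thm:singh}, some height function induces a unimodular triangulation of $S_m$. Let $\omega_0$ be its pullback to $P_m$. Each maximal simplex $\sigma$ of the triangulation gives a cell of $\omega_0$, consisting of the points
\[
\{z\}\times I_z\times I_z,\qquad I_z=\Z\cap[-\ell(z),\ell(z)],
\]
where $z$ runs through the vertices of $\sigma$. Since $\ell$ is affine, the convex hull of this cell is $P_m\cap(\sigma\times\R^2)$. These hulls cover $P_m$, so we have found all the maximal cells.

\emph{Step 2.} Choose distinct numbers $\kappa_z\in(0,1)$ for the lattice points $z\ne o$ of $S_m$. Put
\[
f_o=0,\qquad f_z(x)=x^2+\kappa_zx\quad(z\ne o),\qquad \omega_1(z,x,y)=f_z(x)+f_z(y).
\]
For $\alpha\in\R$, let $A_z(\alpha)\subseteq I_z$ be the set on which $f_z(x)-\alpha x$ is minimal. If $z\ne o$, it is one integer or two consecutive integers, and the latter requires $\alpha\equiv\kappa_z\pmod 1$. The set $A_o(\alpha)$ is all of $I_o$ if $\alpha=0$, and is an endpoint of $I_o$ otherwise. So for each $\alpha$, at most one of the sets $A_z(\alpha)$ has more than one element.

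Refine by $\omega_1$. A maximal cell over $\sigma$ must contain a point over each vertex of $\sigma$, so it has the form
\[
\bigcup_{z\text{ a vertex of }\sigma}\{z\}\times A_z(\alpha)\times A_z(\beta)
\]
for some $\alpha,\beta$. Being full-dimensional, it is of one of three types:
\begin{enumerate}[label=(\alph*)]
\item $F$ over $o$, and one point over each other vertex;
\item a unit square over one vertex $z\ne o$, and one point over each other vertex;
\item a horizontal segment over one vertex, a vertical segment over a second vertex, and one point over each other vertex. Each of the two segments has length one or is a side of $F$.
\end{enumerate}
In every case the cell is the join of its parts over the vertices of $\sigma$.

\emph{Step 3.} Let $\omega_2$ be a height function inducing $\T$ on $F$, and put $\omega_2(z,x,y)=xy$ for $z\ne o$. A regular subdivision of a join is the join of the induced subdivisions of its parts. Refining by $\omega_2$ therefore divides $F$ according to $\T$, the sides of $F$ into unit segments, and each unit square in (b) into two triangles.

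Each maximal cell is now a simplex with a vertex over every vertex of $\sigma$, and the differences between vertices in the same fiber generate $\{0\}\times\Z^2$. Since $\sigma$ is unimodular, so is this simplex. The triangulation is regular, and it restricts to $\T$ because $\omega_0$ and $\omega_1$ are constant on $F$.
\end{proof}

Take $J=N$. Since $3N/2+2\le2N-2$, a lattice translate of $Q_N$ lies in the relative interior of $F$. We use the same names for the translates of $Q_N$, $v_j$, and $T_j^\pm$. Choose a zigzag triangulation $\T$ of $F$ by Lemma~\ref{lem:exists}, and extend it by Proposition~\ref{prop:extend}. We write $Y_0$ for the resulting smooth toric weak Fano variety, of dimension $m+2$.

\section{Polarizing toric varieties}\label{sec:toric}

\begin{proposition}\label{prop:lower}
We have $\delta(Y_0)\ge2^N$.
\end{proposition}

\begin{proof}
Let $A=\sum a_\rho D_\rho$ be ample. Extend $v\mapsto a_v$ to a function $\psi$ on $F$ which is affine on each triangle of $\T$. Ampleness makes $\psi$ strictly convex with respect to $\T$, and unimodularity makes its gradients integral. Across an edge $[v,v']$, the gradient therefore jumps by a positive integer $b(v,v')$ times the primitive normal pointing in the direction of crossing. The jumps around an interior vertex add up to zero. After a rotation by a right angle, this is \eqref{eq:balance}. Lemma~\ref{lem:double} gives $b(v_N,v_{N+1})\ge2^N$.

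Write $v=v_N$ and $p^\pm=v\pm u_N$. Since $T_N^\pm$ are unimodular,
\[
b(v_N,v_{N+1})=a_{p^+}+a_{p^-}-2a_v.
\]
Let $q$ be a vertex of $\Delta_A$ whose normal cone contains $T_N^-$. Then $\langle q,v\rangle=-a_v$ and $\langle q,p^-\rangle=-a_{p^-}$. As $p^+=2v-p^-$, we get
\[
\langle q,p^+\rangle+a_{p^+}=b(v_N,v_{N+1})\ge2^N.
\]
Thus $\Delta_A$ contains a lattice pyramid of height at least $2^N$ over its facet with normal $p^+$. Hence $A^{m+2}=\Vol(\Delta_A)\ge2^N$.
\end{proof}

\begin{proposition}\label{prop:upper}
A smooth toric weak Fano variety $Y$ of dimension $n\ge4$ has an ample divisor $A$ such that $A^i\cdot(-K_Y)^{n-i}\le2^{s_n^2}$ for $0\le i\le n$.
\end{proposition}

\begin{proof}
Put $V=2s_n$, and let $P$ be the convex hull of the rays. Theorem~\ref{thm:bkn}, applied to $P$ and to its polar, gives $\Vol(P)<V$ and $(-K_Y)^n<V$. So there are fewer than $V$ maximal cones. Fix one, and add the others one at a time across walls. Each adds at most one ray, so fewer than $V$ rays lie outside the fixed cone. Their divisors form a basis of $\operatorname{Pic}(Y)$.

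For an invariant curve $C$, the numbers $D_\rho\cdot C$ are the coefficients of the linear relation among the $n+1$ rays of the two adjacent maximal cones. At most $n+1$ of them are nonzero. By Cramer's rule, each of these is up to sign the determinant of $n$ rays, so its absolute value is at most $\Vol(P)$.

The inequalities $A\cdot C\ge1$, for all invariant curves $C$, define a nonempty polyhedron in $\operatorname{Pic}(Y)_\R$ containing no line. Take a vertex. It solves a nonsingular square system of fewer than $V$ of the equations $A\cdot C=1$. Multiplying it by the absolute value of the determinant gives an integral ample divisor $A=\sum a_\rho D_\rho$. Cramer's rule and Hadamard's inequality give
\[
|a_\rho|\le M:=\big((n+2)V\big)^V.
\]
So $-MK_Y-A$ is effective. Since $A$ and $-K_Y$ are nef, it follows that
\[
A^i\cdot(-K_Y)^{n-i}\le M^nV\le\big((n+2)V\big)^{(n+1)V}.
\]
By \eqref{eq:sylvester}, the base $2$ logarithm of the right side is at most $s_n\cdot2(n+1)(n+1+2^n)$. Finally, $2(n+1)(n+1+2^n)\le2^{2^{n-1}}<s_n$ for $n\ge4$.
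\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper}, with $m=n-2$, prove the bounds on $w(n)$ in Theorem~\ref{thm:toric}. The bounds on its triple logarithm follow from \eqref{eq:sylvester}.

\section{Polarizing double covers}\label{sec:covers}

\subsection{The Calabi--Yau manifolds}

Let $n\ge6$ and $m=n-3$. Put $Y=Y_0\times\PP^1$ and $h=-K_Y$. Choose a general $B\in|2h|$. By Bertini's theorem, it is smooth and meets every $D_\rho$ transversally. Let
\[
\pi\colon X=X^{(n)}\longrightarrow Y
\]
be the double cover branched along $B$, and let $\iota$ be its involution. The ramification divisor $H$ satisfies $H\sim\pi^*h$. In local coordinates one checks the usual decompositions into invariant and anti-invariant parts:
\begin{equation}\label{eq:push}
\begin{gathered}
\pi_*\OO_X=\OO_Y\oplus\OO_Y(-h),\qquad
\pi_*T_X=T_Y(-\log B)\oplus T_Y(-h),\\
\pi_*\Omega_X^1=\Omega_Y^1\oplus\Omega^1_Y(\log B)(-h).
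\end{gathered}
\end{equation}

\begin{lemma}\label{lem:iscy}
The variety $X$ is a Calabi--Yau manifold, and $\iota$ acts trivially on $H^1(X,T_X)$ and on $H^2(X,\C)$.
\end{lemma}

\begin{proof}
We have $K_X\sim\pi^*(K_Y+h)=0$. Proposition~\ref{prop:vanishing} and \eqref{eq:push} give $H^i(\OO_X)=0$ for $0<i<n$.

The group $\pi_1(X)$ is finitely generated and virtually abelian \cite{Beauville}, hence residually finite. Let $\widetilde X\to X$ be the cover given by a characteristic subgroup of finite index, with Galois group $G$. It suffices to show $G=1$. The preimage $\widetilde H$ of $H$ is nef and big, hence connected. So a lift $\tilde\iota$ of $\iota$ which fixes one point of $\widetilde H$ fixes all of $\widetilde H$. This lift is unique, so it is an involution commuting with $G$. A fixed point of $g\tilde\iota$, for $g\in G$, lies on $\widetilde H$ and is thus fixed by $g$. Therefore $G$ acts freely on $\widetilde X/\tilde\iota$. The quotient is the simply connected variety $Y$, so $G=1$.

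The anti-invariant part of $H^1(T_X)$ is $H^1(T_Y\otimes K_Y)=H^1(\Omega_Y^{n-1})=0$.

The anti-invariant part of $H^2(X,\C)=H^1(\Omega^1_X)$ is the middle term of the exact sequence
\[
H^1(Y,\Omega_Y^1(-h))\to H^1(Y,\Omega^1_Y(\log B)(-h))\to H^1(B,-h|_B).
\]
The right term vanishes because $H^1(Y,-h)=H^2(Y,-3h)=0$. By \eqref{eq:residue}, the left term is a quotient of $\bigoplus_\rho H^0(D_\rho,-h|_{D_\rho})$. Each $D_\rho$ is a copy of $Y_0$ or contains a curve $\{\mathrm{pt}\}\times\PP^1$. So $h|_{D_\rho}$ is nef and not numerically trivial, and these groups vanish.
\end{proof}

Let $v$ be a lattice point in the relative interior of $F$, viewed as a ray of $Y$, and put $E_v=\pi^{-1}(D_v)$. The polytope of $h$ is the product of the polar of $P_m$ with $[-1,1]$. The polytope of $h|_{D_v}$ is its face
\[
\Theta=F^*\times[-1,1],
\]
where $F^*$ is the face dual to $F$. We have $\dim F^*=m-1$, so $\dim\Theta=n-3$.

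\begin{lemma}\label{lem:classes}
Let $v\in\{v_0,\dots,v_N\}$. Every neighbor $v'$ of $v$ in $\T$ lies in the relative interior of $F$. The classes $\gamma(v,v')=H^{n-3}\cdot E_v\cdot E_{v'}$ in $H^{2n-2}(X,\R)$ are nonzero, and every affine function $\mu$ on $F$ satisfies
\begin{equation}\label{eq:classes}
\mu(v)\,H^{n-3}\cdot E_v^2+\sum_{v'\sim v}\mu(v')\,\gamma(v,v')=0.
\end{equation}
\end{lemma}

\begin{proof}
The point $v$ is interior to $Q_N$, which is a union of triangles of $\T$. So its neighbors lie in $Q_N$, and the first claim follows.

Let $\rho\ne v$ be a ray with $D_v\cap D_\rho\neq\emptyset$. If $\rho\in F$, then $\rho$ is a neighbor of $v$ in $\T$, and the polytope of $h$ on $D_v\cap D_\rho$ is $\Theta$. Hence $h^{n-3}\cdot D_v\cdot D_\rho$ is the class of a nonzero effective cycle. If $\rho\notin F$, that polytope is a proper face of $\Theta$, so $h^{n-3}\cdot D_v\cdot D_\rho=0$.

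The plane of $F$ misses the origin, so $\mu$ extends to a linear form. Multiply \eqref{eq:linear} by $h^{n-3}\cdot D_v$ and apply the injective map $\pi^*$.
\end{proof}

We now check that this geometry persists in the Kuranishi family $(X_t)_{t\in U}$.

\begin{lemma}\label{lem:persist}
After shrinking $U$, the following hold for all $t\in U$.
\begin{enumerate}[label=(\alph*)]
\item The divisor $H$ deforms to a base point free divisor $H_t$.
\item For each lattice point $v$ in the relative interior of $F$, the divisor $E_v$ deforms to a smooth prime divisor $E_{v,t}$. These are distinct, and $H_t-E_{v,t}$ is linearly equivalent to an effective divisor.
\item If $L$ is an ample divisor on $X_t$, then $(2n+2)L-H_t$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By universality, $\iota$ acts on the Kuranishi family. By Lemma~\ref{lem:iscy} it acts trivially on the tangent space of $U$ at $0$. Having finite order, it acts trivially on $U$. So it induces an involution $\iota_t$ of each $X_t$. At a point of $H$, it acts on the tangent space of the total space with exactly one eigenvalue $-1$, in a direction along the fiber. Thus, for small $t$, the fixed loci $H_t$ of the $\iota_t$ form a smooth family of divisors.

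The divisor $H$ is base point free, and $H^i(X,H)=H^i(Y,h)\oplus H^i(Y,\OO_Y)=0$ for $i>0$. Hence $h^0(X_t,H_t)$ is constant and the sections of $H$ extend. This makes $H_t$ base point free for small $t$.

(b) The divisor $E_v$ is smooth, and
\[
H^i(E_v,\OO)=H^i(D_v,\OO)\oplus H^i(D_v,-h|_{D_v}).
\]
By Proposition~\ref{prop:vanishing}, the first summand vanishes for $i\neq0$ and the second for $i\ne n-3$. So $E_v$ is connected and $H^{n-2}(E_v,\OO)=0$. The normal bundle of $E_v$ is $K_{E_v}$, and its $H^1$ vanishes by Serre duality. Kodaira's stability theorem \cite{Kodaira} now gives a smooth family $E_{v,t}$. These divisors are distinct for small $t$. By semicontinuity,
\[
h^0(E_{v,t},H_t)\le h^0(E_v,H)=h^0(D_v,h)+1<h^0(Y,h)+1=h^0(X_t,H_t).
\]
The strict inequality holds because $\Theta$ is a proper face of $\Delta_h$. So some nonzero section of $H_t$ vanishes on $E_{v,t}$.

(c) Let $\pi_t\colon X_t\to Y_t$ be the quotient by $\iota_t$. Then $Y_t$ is smooth and $\pi_t^*K_{Y_t}\sim-H_t$. The norm of $L$ is a line bundle $A$ on $Y_t$ with $\pi_t^*A\sim L+\iota_t^*L$, so $A$ is ample. By Lemma~\ref{lem:iscy}, $\iota_t$ acts trivially on $H^2(X_t,\C)$, and hence $\pi_t^*A\equiv2L$. The divisor $K_{Y_t}+(n+1)A$ is nef by Proposition~\ref{prop:cone}, and its pullback is numerically $(2n+2)L-H_t$.
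\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cy}]
By Lemma~\ref{lem:nearby}, it is enough to bound $L^n$ for an ample divisor $L$ on $X_t$, with $t$ as in Lemma~\ref{lem:persist}. We omit $t$ from the names of the divisors.

For an edge $[v,v']$ of $\T$ with $v\in\{v_0,\dots,v_N\}$, put
\[
b(v,v')=L\cdot\gamma(v,v').
\]
On $X_t$, the divisors $E_v$ and $E_{v'}$ are distinct and prime, and $H$ is base point free. So $\gamma(v,v')$ is the class of an effective $1$-cycle, which is nonzero by Lemma~\ref{lem:classes}. Hence $b(v,v')$ is a positive integer. Equation \eqref{eq:classes}, for the functions $\mu$ vanishing at $v$, says that $b$ is a stress. Lemma~\ref{lem:double} gives $b(v_N,v_{N+1})\ge2^N$.

Put $E=E_{v_N}$. Taking $v=v_N$ and $\mu=1$ in \eqref{eq:classes}, we find
\[
2^N\le\sum_{v'\sim v_N}b(v_N,v')=-L\cdot H^{n-3}\cdot E^2.
\]
The variety $E$ is smooth of dimension $n-1$, with $K_E=E|_E$. So $(E+nL)|_E$ is nef by Proposition~\ref{prop:cone}. Using this, and then parts (b) and (c) of Lemma~\ref{lem:persist}, we get
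\[
-L\cdot H^{n-3}\cdot E^2\ \le\ n\,L^2\cdot H^{n-3}\cdot E\ \le\ n\,L^2\cdot H^{n-2}\ \le\ n(2n+2)^{n-2}L^n.
\]
Since $N=s_{n-3}-1$, we conclude that $L^n\ge2^{s_{n-3}}/(2n+2)^{n-1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:toric}]
Compactify the total space of $\OO_Y(h)$ to a $\PP^1$-bundle $W$ over $Y$. This is a smooth projective toric variety. Its zero section $\xi$ has normal bundle $h$ and is nef and big, and $-K_W\sim2\xi$. The double cover $X^{(n)}$ is a member of $|2\xi|$. So Theorem~\ref{thm:cy} bounds $c_{\rm tor}(n)$ from below. Proposition~\ref{prop:upper} in dimension $n+1$, with $i=n$, bounds it from above. Thus
\[
\frac{2^{\,s_{n-3}}}{(2n+2)^{n-1}}\ \le\ c_{\rm tor}(n)\ \le\ 2^{\,s_{n+1}^2},
\]
and \eqref{eq:sylvester} gives the claim.
\end{proof}

\subsection{Threefolds of general type}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
Put $k=3J/2+2$, and translate $Q_J$ to $Q=[0,k]\times[0,3]$. Consider the lattice polytope
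\[
\Delta=\{(a_1,a_2,a_3)\mid |a_1|\le1,\ |a_2|\le1,\ \max(0,-ka_1)+\max(0,-3a_2)\le a_3\le k+4\}.
\]
It defines a toric threefold $\overline W$ with an ample Cartier divisor $\overline D$, and $\overline D^3=\Vol(\Delta)\le24(k+4)$.

The normal cone at the vertex $0$ is the cone over $Q\times\{1\}$. Let $p\in\overline W$ be its fixed point. Four more maximal cones are each generated by a side of $Q\times\{1\}$ and the outward normal $(\pm1,0,0)$ or $(0,\pm1,0)$ of that side. The other maximal cones are unimodular. Hence $\overline W$ is Gorenstein, and a zigzag triangulation of $Q$ defines a projective crepant resolution $W\to\overline W$. Let $D$ be the pullback of $\overline D$. By Proposition~\ref{prop:cone} on $\overline W$, the divisor $K_W+6D$ is nef.

Let $\varphi\colon Z\to W$ be the double cover branched along a general member of $|14D|$. Then $Z$ is smooth, and $K_Z=\varphi^*(K_W+7D)$ is nef and big. As $-K_W$ is effective and $k+4\le3J$,
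\[
K_Z^3\le2\cdot7^3\cdot24(k+4)<50000\,J.
\]

The cover is pulled back from a cover of $\overline W$ which is unramified over $p$. So $Z$ contains an isomorphic copy of the fiber of $W$ over $p$. Fix one. For each interior lattice point $v$ of $Q$, it contains a copy $G_v$ of the toric surface $D_v$. The fan of this surface has rays $v'-v$, for $v'\sim v$. Write $C_{vv'}\subset G_v$ for the corresponding invariant curves. If $v'$ is also interior, then $C_{vv'}=C_{v'v}$.

Let $L$ be very ample on $Z$, of degree $d$. By \eqref{eq:linear} on the surfaces $G_v$, the positive integers $L\cdot C_{vv'}$ form a stress. Put $G=G_{v_J}$. By Lemma~\ref{lem:double}, the lattice polygon of $L|_G$ has a side of length at least $2^J$, so $L^2\cdot G\ge2^J$.

Some section of $\overline D$ vanishes at $p$, so $\varphi^*D-G$ is linearly equivalent to an effective divisor. Also, $K_Z-\varphi^*D$ is nef. Hence $L^2\cdot G\le L^2\cdot K_Z$. A general curve section of $Z$ is smooth and irreducible of degree $d$, so its genus $g$ is at most $(d-1)(d-2)/2$. Adjunction now gives
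\[
2^J\le L^2\cdot K_Z=2g-2-2d\le d^2.\qedhere
\]
\end{proof}

Two things are left open. We have not shown that $c(n)$ is finite, and our upper bounds apply only in the toric setting.

\begin{question}
Is $\log_2\log_2\log_2c(n)=n+O(1)$?
\end{question}

Also, Theorem~\ref{thm:cy} concerns one choice of minimal model. The nef and big divisor $H$ on $X^{(n)}$ has $H^n<4s_n$ by Theorem~\ref{thm:bkn}. So our examples do not exclude a doubly exponential bound for Calabi--Yau manifolds up to birational equivalence.

\begin{thebibliography}{99}
\small

\bibitem{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem{BKN} G. Balletti, A. M. Kasprzyk, and B. Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma 10 (2022); arXiv:1611.02455.

\bibitem{Batyrev} V. V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.

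\bibitem{Beauville} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem{CCJP} J. B. Caicedo, F. Castillo, M. Juhnke, and G. Poullot, \emph{Sylvester simplices: Triangulations and Ehrhart-theoretic aspects}, arXiv:2609.23710.

\bibitem{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DLRS} J. A. De Loera, J. Rambau, and F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem{DLMS} M. Demirtas, C. Long, L. McAllister, and M. Stillman, \emph{The Kreuzer--Skarke axiverse}, arXiv:1808.01282.

\bibitem{ETW} L. Esser, B. Totaro, and C. Wang, \emph{Calabi--Yau varieties of large index}, arXiv:2209.04597.

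\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021), no. 1321.

\bibitem{Kodaira} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963), 79--94.

\bibitem{KMat} J. Koll\'ar and T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. 105 (1983), 229--252.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka, and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992), 765--779.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{MST} D. Martinelli, S. Schreieder, and L. Tasin, \emph{On the number and boundedness of log minimal models of general type}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1610.08932.

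\bibitem{Milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{PW} I. Pak and S. Wilson, \emph{A quantitative Steinitz theorem for plane triangulations}, arXiv:1311.0558.

\bibitem{RRS} A. Rib\'o Mor, G. Rote, and A. Schulz, \emph{Small grid embeddings of 3-polytopes}, Discrete Comput. Geom. 45 (2011), 65--87.

\bibitem{Singh} J. Singh, \emph{Smooth Calabi--Yau varieties with large index and Betti numbers}, arXiv preprint, 2025.

\bibitem{Tian} G. Tian, \emph{Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric}, in: Mathematical Aspects of String Theory, World Scientific, 1987, 629--646.

\bibitem{Todorov} A. N. Todorov, \emph{The Weil--Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi--Yau) manifolds I}, Comm. Math. Phys. 126 (1989), 325--346.

\bibitem{Wilson} P. M. H. Wilson, \emph{Boundedness questions for Calabi--Yau threefolds}, J. Algebraic Geom. 30 (2021); arXiv:1706.01268.

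\end{thebibliography}

\end{document}
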